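\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\E{{\mathbb{E}}}
\def\cC{{\mathcal{C}}}
\def\cF{{\mathcal{F}}}
\def\cG{{\mathcal{G}}}
\def\cL{{\mathcal{L}}}
\def\cM{{\mathcal{M}}}
\def\cO{{\mathcal{O}}}
\def\cT{{\mathcal{T}}}
\def\cU{{\mathcal{U}}}
\def\G{{\Gamma}}
\def\eps{{\varepsilon}}
\def\tn{{\tilde n}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\Re{\mathop{\mathrm{Re}}}
\def\Im{\mathop{\mathrm{Im}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}

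\begin{document}

\title{Exponential Decay of Correlation Functions in Many-Electron Systems with Coulomb Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Equal-time correlation functions of lattice electrons at positive temperature are known to decay exponentially in the separation of the electrons from the holes if the interaction is absolutely summable and small. We prove such decay for interactions which are not summable. At every positive temperature it holds for weak unscreened Coulomb repulsion in a neutralizing background. For a partially filled band it suffices that the couplings are below a power of the temperature, and the decay rate is proportional to the temperature. Above a temperature determined by the hopping alone, the decay holds for every interaction which conserves the particle number at each site, whatever its strength and range. All bounds are uniform in the volume.
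\end{abstract}

\section{Introduction}
Electrons repel each other by the Coulomb force, whose potential is not summable over the lattice. The convergent expansions available for many-electron systems, however, measure the interaction in an $\ell^1$-norm. They give no information on a Coulomb system, however small the charge or high the temperature.

The starting point of this work is a theorem of Kashima \cite{K1}. For tight-binding models in $d$ dimensions he proved that the correlation function of $m$ electrons at $x_1,\dots,x_m$ and $m$ holes at $y_1,\dots,y_m$ decays exponentially in $\|\sum_jx_j-\sum_jy_j\|$. At low temperature the rate is of order $\beta^{-1}$, and the $\ell^1$-norm of the interaction must be at most of order $\beta^{-d-1}$. A three-band version is given in \cite{K2}. Multi-scale analysis reaches couplings of order $(\log\beta)^{-1}$ in two dimensions \cite{DR}, \cite{BGM}, and general single-scale expansions are developed in \cite{DS}, \cite{Ch}. For small hopping one can allow arbitrarily strong on-site terms \cite{U}, \cite{BMT}. The interaction is summable in all of these works.

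Two methods need no smallness. Koma and Tasaki \cite{KT}, following McBryan and Spencer \cite{MS}, use only that the interaction commutes with the particle number at each site. They obtain exponential decay for $d=1$ and a power law for $d=2$, but no decay for $d\ge3$. Hastings \cite{H} obtains exponential decay in any dimension for short-range Hamiltonians. His theorem concerns two odd operators and so does not cover Cooper pairs.

For dilute classical Coulomb gases, exponential clustering was proved by Brydges \cite{B} and by Brydges and Federbush \cite{BF}. In the quantum case the density correlations are expected to have algebraic tails \cite{AM}, \cite{BM}. One should therefore not look for an expansion which makes all truncated correlations decay exponentially.

In this paper we show that the correlations considered in \cite{K1}, which displace charge, do decay exponentially. Theorem \ref{thm_coulomb} proves this at every temperature for a weak Coulomb interaction together with a weak summable one. Theorem \ref{thm_high} removes all assumptions on the size and range of the interaction at high temperature. Both replace the distance used in \cite{K1} by the larger optimal matching distance. To our knowledge neither statement was known. Our condition on the summable part at low temperature is more restrictive than that of \cite{K1}; see Remark \ref{rem_limits}.

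We do not construct the Gibbs state. We expand only along the paths on which charge travels and bound the rest of the system by H\"older's inequality for traces, an idea used for finite-range Hamiltonians at high temperature in \cite{KGKRE}. The Coulomb interaction is represented by a Gaussian field as in \cite{FP}. A time-dependent gauge transformation, familiar from the theory of Coulomb blockade \cite{KG}, turns this field into phases on the bonds and a holonomy around the time circle. The phases insert dipoles, whose interaction is a bounded operator. A large holonomy is suppressed by the density fluctuations of the electrons. The expansion iterates the equation of motion, in the spirit of \cite{FKT}, and isolates large-field regions as in \cite{B}, \cite{BF}. Its input is a screening estimate proved by a maximum principle. For a maximum principle in the classical Coulomb gas see \cite{T}.

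Section \ref{sec_model} contains the model and the results. Section \ref{sec_formulation} introduces the random phases, and Section \ref{sec_bounds} bounds averages over them. The expansion and the proofs of the theorems are in Section \ref{sec_decay}. The screening estimate is proved in Appendix \ref{app_screening}.

\section{Model Hamiltonians and main results}\label{sec_model}

\subsection{The Hamiltonian operator}
Let $\G=(\Z/L\Z)^d$ with the $\ell^1$-distance $|x-y|$ and the lattice Laplacian $\Delta$. We write $\<a,a'\>=\sum_xa_xa'_x$, without complex conjugation. On the Fermionic Fock space over $\G\times\{\uparrow,\downarrow\}$ set
$$
n_{x\xi}:=\psi^*_{x\xi}\psi_{x\xi},\qquad n_x:=n_{x\uparrow}+n_{x\downarrow},\qquad H_0:=\sum_{x,y,\xi}h_{xy}\psi^*_{x\xi}\psi_{y\xi}.
$$
As in \cite{K1}, $h_{xy}$ equals $-\mu$ for $x=y$, $-t$ for nearest neighbors, $-t'$ for $x-y=\pm e_i\pm e_j$ with $i\ne j$, and $0$ otherwise. Here $t,t',\mu\in\R$. Let $E_k$ be the dispersion relation of $h$ and $f_k=(1+e^{\beta E_k})^{-1}$. With integrals over $[-\pi,\pi]^d$, define
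$$
\nu:=2\int\frac{dk}{(2\pi)^d}f_k,\qquad \sigma:=\int\frac{dk}{(2\pi)^d}f_k(1-f_k),\qquad b:=2+\beta+\beta^{-1}+\sigma^{-1}.
$$
Note that $\min\{\nu,2-\nu\}\ge2\sigma$. If the band is partially filled, i.e.\ $\min E_k<0<\max E_k$, then $\{|E_k|\le\beta^{-1}\}$ has measure at least of order $\beta^{-1}$. In this case $b$ is of order $\beta$ for $\beta\ge1$.

The long-range interaction is
$$
W:=Q(\rho),\qquad \rho_x:=n_x-\nu,\qquad Q(q):=\tfrac12\<q,vq\>,\qquad v:=g(\gamma+\cL)^{-1}.
$$
Here $g,\gamma>0$, and $(\cL a)_x=\sum_yJ(x-y)(a_x-a_y)$ with an even function $J\ge0$. Both $\gamma$ and $J$ may depend on $L$. We assume only that
\begin{equation}\label{eq_kernel}
J(e_j)\ge1\quad(j=1,\dots,d),\qquad \big((\gamma+\cL)^{-1}\big)_{xx}\le1.
\end{equation}
The number $g$ is proportional to the square of the charge, and $\nu$ is the density of the background. The parameter $\gamma$ regularizes the zero mode of the torus.

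\begin{example}[the lattice Coulomb potential]
For $d\ge3$ take $\gamma+\cL=J_0(L^{-2}-\Delta)$ with a large constant $J_0=J_0(d)$. Then \eqref{eq_kernel} holds for all $L$. As $L\to\infty$, $v$ converges pointwise to a multiple of the Green function of $\Z^d$, which decays like $|x|^{2-d}$.
\end{example}

\begin{example}[the potential $1/\|x\|$]
For $d=2$ take $\gamma+\cL=J_0(L^{-1}+\sqrt{-\Delta})$. This is admissible because $\sqrt{-\Delta}$ is a positive multiple of $\int_0^\infty(1-e^{s\Delta})s^{-3/2}ds$. For $d=3$ take $\gamma=J_0L^{-2}$, $J=2J_0$ on nearest neighbors and $J=J_0$ on next-nearest neighbors, so that the symbol of $\cL$ is isotropic up to fourth order. In both cases the limiting kernel differs from a multiple of the inverse Euclidean distance by a summable function. That difference can be included in the operator $V$ below.
\end{example}

The summable interaction is a sum $V=\sum_iV_i$ over a family of terms which is closed under taking adjoints. Each term has the form
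$$
V_i=u_i\,\psi^*_{z_1\xi_1}\cdots\psi^*_{z_l\xi_l}\psi_{z_l\phi_l}\cdots\psi_{z_1\phi_1},\qquad u_i\in\C,\quad 1\le l\le\tn .
$$
Let $\|V\|_{\rm loc}$ be the maximum over $x$ of the sum of $|u_i|$ over the terms involving the site $x$. All interactions of \cite{K1} have this form, and we do not require translation invariance. Both $V$ and $W$ commute with every $n_x$.

\subsection{Main results}
For a Hamiltonian $H$ put $Z=\Tr e^{-\beta H}$ and $\<\cO\>_L=Z^{-1}\Tr(e^{-\beta H}\cO)$. We consider
\begin{equation}\label{eq_O}
\cO=\psi^*_{x_1\xi_1}\cdots\psi^*_{x_m\xi_m}\psi_{y_m\phi_m}\cdots\psi_{y_1\phi_1},\qquad \dist(\cO):=\min_{\pi}\sum_{j=1}^m|x_j-y_{\pi(j)}|,
\end{equation}
where $\pi$ runs over the permutations of $\{1,\dots,m\}$.

\begin{theorem}\label{thm_coulomb}
Let $d\ge2$ and $H=H_0+V+W$, and assume \eqref{eq_kernel}. There are $p=p(d,\tn)$ and $C,c>0$, depending only on $d,\tn,t,t',\mu$, with the following property. For any $\beta>0$, if
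\begin{equation}\label{eq_small}
g+\|V\|_{\rm loc}\le c\,b^{-p}\quad\text{and}\quad L\ge Cb^{p},
\end{equation}
then for all $m$ and all $\cO$ of the form \eqref{eq_O},
$$
|\<\cO\>_L|\le(Cb^{2d+2})^m\exp\Big(-\frac{c\,\dist(\cO)}{m+\beta}\Big).
$$
\end{theorem}

At high temperature the interaction can be arbitrary.

\begin{theorem}\label{thm_high}
Let $d\ge1$ and $H=H_0+V'$, where $V'$ is any self-adjoint operator commuting with every $n_x$. If $\kappa\ge0$ satisfies
\begin{equation}\label{eq_high}
2e\beta\sum_{y\ne x}|h_{xy}|e^{\kappa|x-y|}\le1,
\end{equation}
then $|\<\cO\>_L|\le e^{2m}e^{-\kappa\dist(\cO)}$ for all $\cO$ of the form \eqref{eq_O}. In particular, if $t'=0$ and $4ed\beta|t|<1$, then
$$
|\<\cO\>_L|\le e^{2m}(4ed\beta|t|)^{\dist(\cO)}.
$$
\end{theorem}

\begin{remark}
For fixed sites of $\Z^d$ and large $L$ we have $\dist(\cO)\ge\|\sum_jx_j-\sum_jy_j\|$. The right side can vanish while the left side is large, as for $x_1=-x_2$ and $y_1=y_2=0$. For two Cooper pairs of bounded size at distance $r$, $\dist(\cO)=2r+O(1)$. Hence both theorems exclude superconducting long-range order of any pairing symmetry.
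\end{remark}

\begin{remark}\label{rem_limits}
The exponent $p$ produced by the proof is large. For $W=0$ and large $\beta$, \cite{K1} allows a stronger $V$, and its decay rate, of the same order $\beta^{-1}$, does not depend on $m$. We do not know the optimal condition on $g$. Nor do we prove that the limit $L\to\infty$ exists. The bounds hold for every limit point.
\end{remark}

\section{Random phase formulation of the correlation functions}\label{sec_formulation}
Until the proof of Theorem \ref{thm_high} we work in the setting of Theorem \ref{thm_coulomb}.

\subsection{Parameters and blocks}
Set $\eps:=g+\|V\|_{\rm loc}$ and
\begin{equation}\label{eq_parameters}
\begin{gathered}
A:=\lceil C_0b^{d+1}\rceil,\qquad \ell:=A^{15},\qquad N:=\ell^{d+1},\qquad \delta:=N^{-1},\\
\Theta:=A\ell^{d-1},\qquad \Xi:=\ell^{d-1/2}.
\end{gathered}
\end{equation}
The letters $C,c$ denote positive constants depending only on $d,\tn,t,t',\mu$. They do not depend on $C_0$, which is chosen large in terms of them. We shall require finitely many times that $\eps$ and $L^{-1}$ be smaller than a fixed negative power of $A$. Together these requirements give \eqref{eq_small}.

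Partition $\G$ into boxes with side lengths in $[\ell,2\ell]$, called \emph{blocks}. Given a set $\cC$ of blocks, we call its members and their sites \emph{closed}, and all other blocks and sites \emph{open}. Let $h^{\cC}$ be obtained from $h$ by deleting every entry which joins a closed block to its complement, and let $H_0^{\cC}$ be the corresponding free Hamiltonian. For a block $B$, let $H_B$ be the free Hamiltonian of $h|_B$ on the Fock space over $B$, and put $Z_B=\Tr e^{-\beta H_B}$ and $n_B=\sum_{x\in B}n_x$.

\subsection{The Schwinger functional}
A \emph{monomial} $X$ is a product of creation and annihilation operators, called \emph{fields}. Each field carries a time in $[0,\beta]$, and fields with equal times carry a specified order. The \emph{charge} $q_X\in\Z^\G$ counts creation minus annihilation operators at each site. We write $q_X(s)$ for the charge of the fields with times larger than $s$. For a piecewise continuous family $K(s)$ of even operators put
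$$
\cT\big(Xe^{-\int K}\big):=\pm\,\cU(\beta,s_1)\psi_1^{\#}\,\cU(s_1,s_2)\cdots\psi_k^{\#}\,\cU(s_k,0).
$$
Here the fields are arranged by decreasing times $s_1\ge\dots\ge s_k$, the sign is that of the rearrangement, and $\partial_s\cU(s,s')=-K(s)\cU(s,s')$ with $\cU(s',s')=1$.

Let $\theta(s)\in\R^\G$ be the Brownian motion with $\E\,\theta_x(s)\theta_y(s')=v_{xy}\min\{s,s'\}$. For a step function $q:[0,\beta]\to\C^\G$ let
$$
e_q:=\exp\Big(-i\int_0^\beta\<q(s),d\theta(s)\>\Big),\qquad\text{so that}\quad \E\,e_q=e^{-\int_0^\beta Q(q(s))ds}.
$$
Define the \emph{holonomies} and \emph{dipoles} by
$$
U_x:=e^{-i\theta_x(\beta)},\qquad w_{xy}(s):=e^{i(\theta_x(s)-\theta_y(s))}-1\quad(|x-y|\le2d\ell).
$$
Set
\begin{align*}
K_{\cC}(s)&:=e^{i\<\theta(s),\rho\>}(H_0^{\cC}+V)e^{-i\<\theta(s),\rho\>}=H_0^{\cC}+V+\sum_{x,y,\xi}h^{\cC}_{xy}w_{xy}(s)\psi^*_{x\xi}\psi_{y\xi},\\
S_{\cC}(X)&:=Z^{-1}\Tr\Big(e^{-i\<\theta(\beta),\rho\>}\,\cT\big(Xe^{-\int K_{\cC}}\big)\Big).
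\end{align*}
The normalization $Z$ is always the partition function of the full Hamiltonian $H$. In finite volume all Dyson series below converge uniformly in $\theta$, so they may be averaged term by term.

\begin{lemma}\label{lem_average}
For every step function $q$,
$$
\E\big[e_qS_{\cC}(X)\big]=Z^{-1}\Tr\cT\Big(Xe^{-\int_0^\beta(H_0^{\cC}+V+Q(\rho+q(s)+q_X(s)))ds}\Big).
$$
In particular $\<\cO\>_L=\E\,S_{\emptyset}(\cO)$ if the fields of $\cO$ are placed at time $0$.
\end{lemma}
\begin{proof}
Expand in powers of $K_{\cC}$. Write a field at site $x$ and time $s$ as $e^{\mp i\theta_x(s)}e^{i\<\theta(s),\rho\>}\psi^\#e^{-i\<\theta(s),\rho\>}$, with the upper sign for a creation operator. The scalar factors multiply to $e_{q_X(\cdot)}$. Between consecutive operators, at times $s'>s$, there now stands $e^{-i\<\theta(s')-\theta(s),\rho\>}$. Since the increments of $\theta$ are independent, averaging replaces it by $\exp(-\int_s^{s'}Q(\rho+q(r)+q_X(r))dr)$. The result is the Dyson series of the right side in powers of $H_0^{\cC}+V$.
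\end{proof}

\subsection{The equation of motion}
The covariance is $G(s):=e^{-sh^{\cC}}(1+e^{-\beta h^{\cC}})^{-1}$ for $0<s<\beta$, extended by $G(s-\beta)=-G(s)$. At $s=0,\pm\beta$ we take the one-sided limit given by the order of the fields. Let $\bar G_{xy}:=\sup_s|G(s)_{xy}|$. This vanishes if $x$ is open and $y$ is closed.

\begin{lemma}\label{lem_covariance}
There is a constant $c_1\in(0,1]$ such that $\sum_y\bar G_{xy}e^{c_1|x-y|/(1+\beta)}\le A$ for all $\cC$ and $x$.
\end{lemma}
\begin{proof}
We use the argument of Combes and Thomas \cite{CT}. Let $a=(1+\beta)^{-1}$ and $\varphi_y=2c_1a|x-y|$. For small $c_1$ we have $\|e^{\pm\varphi}h^{\cC}e^{\mp\varphi}-h^{\cC}\|\le a/2$. Hence $|(z-h^{\cC})^{-1}_{xy}|\le2a^{-1}e^{-\varphi_y}$ on the contour at distance $a$ from the interval $[-\|h^{\cC}\|,\|h^{\cC}\|]$. On this contour $|\beta\Im z|\le1$, so $|e^{-sz}(1+e^{-\beta z})^{-1}|\le1$. Cauchy's formula gives $\bar G_{xy}\le Cb\,e^{-\varphi_y}$. The sum is thus at most $Cb^{d+1}\le A$.
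\end{proof}

\begin{lemma}\label{lem_motion}
For a monomial $X$ of odd degree,
\begin{equation}\label{eq_motion}
\begin{split}
S_{\cC}(\psi_{x\xi}(s)X)={}&\sum_i\pm G(s-s_i)_{xz_i}S_{\cC}(X^{(i)})\\
&-\sum_{y,z}\int_0^\beta ds'\,G(s-s')_{xy}h^{\cC}_{yz}w_{yz}(s')S_{\cC}(\psi_{z\xi}(s')X)\\
&+\sum_y\int_0^\beta ds'\,G(s-s')_{xy}S_{\cC}([V,\psi_{y\xi}](s')X)\\
&-\sum_yG(s)_{xy}(U_y-1)S_{\cC}(\psi_{y\xi}(\beta)X).
\end{split}
\end{equation}
The first sum runs over the fields $\psi^*_{z_i\xi}(s_i)$ of $X$, and $X^{(i)}$ is $X$ without that field. Up to signs, the same identity holds with creation and annihilation operators interchanged, the time arguments of $G$ reversed, and $w_{yz},U_y$ replaced by their complex conjugates.
\end{lemma}
\begin{proof}
Let $\Psi_y(s)=S_{\cC}(\psi_{y\xi}(s)X)$. Between the times of the fields of $X$, differentiation replaces $\psi_{y\xi}$ by
$$
[K_{\cC}(s),\psi_{y\xi}]=-\sum_zh^{\cC}_{yz}(1+w_{yz}(s))\psi_{z\xi}+[V,\psi_{y\xi}].
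$$
When $\psi_{y\xi}$ passes $\psi^*_{z_i\xi}(s_i)$, the function $\Psi_y$ jumps by $\pm\delta_{yz_i}S_{\cC}(X^{(i)})$. It has no other jumps. Cyclicity of the trace and $\psi_{y\xi}e^{-i\<\theta(\beta),\rho\>}=U_ye^{-i\<\theta(\beta),\rho\>}\psi_{y\xi}$ give
$$
\Psi_y(0)+\Psi_y(\beta)=-(U_y-1)\Psi_y(\beta).
$$
Now $G$ is the antiperiodic Green function of $\partial_s+h^{\cC}$, and $G(0+)+G(\beta-)=1$. Solving for $\Psi$ gives \eqref{eq_motion}. For a creation operator the same steps apply with $\partial_s-h^{\cC}$.
\end{proof}

\section{Bounds on the random phase formulation}\label{sec_bounds}
We use H\"older's inequality in the following form. For matrices $Y_j,M_j$ and $s_j\ge0$ with $\sum_js_j=\beta$,
\begin{equation}\label{eq_holder}
\Big|\Tr\prod_jY_je^{-s_jM_j}\Big|\le\prod_j\|Y_j\|\cdot\max_j\Tr e^{-\beta(M_j+M_j^*)/2}.
\end{equation}
The case of non-Hermitian $M_j$ follows from the Hermitian case by Trotter's formula, since the anti-Hermitian parts produce unitary factors.

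\subsection{External charges and dipoles}
By Lemma \ref{lem_average}, a factor $e_q$ inserts external charges. The following screening estimate bounds their effect, wherever they are placed. It is proved in Appendix \ref{app_screening}.

\begin{proposition}\label{prop_screening}
For all $q\in\R^\G$,
$$
Z(q):=\Tr e^{-\beta(H_0+V+Q(\rho+q))}\le e^{\delta\|q\|_1}Z.
$$
\end{proposition}

Accordingly, for a finite formal sum $F=\sum_qF_qe_q$ over real step functions we put
$$
\|F\|:=\sum_q|F_q|\exp\big(\delta\max_s\|q(s)\|_1\big).
$$
This norm is submultiplicative. Below, $\Pi$ denotes a product of $j$ dipoles. Each dipole is assigned to a block containing one of its two sites, and $j_B$ is the number assigned to $B$. The number of fields of $X$ is $k$.

For $\cM\subset\cC$ consider the system from which the blocks of $\cM$ are deleted. That is, use the Fock space over the remaining sites, set $\rho=0$ on the deleted sites, and drop the terms of $V$ which meet them. Let $S_{\cC,\cM}$ be the functional $S_{\cC}$ of this system, with the same normalization $Z$, multiplied by $\prod_{B\in\cM}Z_B$.

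\begin{lemma}\label{lem_dipoles}
We have $\displaystyle\big|\E[F\,\Pi\,S_{\cC,\cM}(X)]\big|\le\|F\|\,e^{k+\Theta|\cC|}(C\delta)^j\prod_Bj_B!$.
\end{lemma}
\begin{proof}
For real $q\in\R^\G$ let $Z'(q)$ be the partition function of $H_0^{\cC}+V+Q(\rho+q)$ in the reduced system, multiplied by $\prod_{B\in\cM}Z_B$. Form the product of its Gibbs state with the Gibbs states of the $H_B$, $B\in\cM$. Let $\bar\rho$ be the mean of $\rho$ in this state on the deleted sites, and zero elsewhere. Use the product as a trial state in the Gibbs variational principle for $Z(q-\bar\rho)$. The restored hopping contributes at most $C\ell^{d-1}|\cC|$ to the energy. The restored terms of $V$ and the fluctuations of $\rho-\bar\rho$, which are independent in different deleted blocks, contribute at most $C\eps\ell^{2d}|\cM|$. Since $\delta\|\bar\rho\|_1\le|\cM|$, Proposition \ref{prop_screening} yields
$$
Z'(q)\le Ze^{\Theta|\cC|+\delta\|q\|_1}.
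$$
For complex $q$ the Hermitian part of $Q(\rho+q)$ is $Q(\rho+\Re q)-Q(\Im q)$. Also $\|q_X(s)\|_1\le k$. Thus Lemma \ref{lem_average} for the reduced system and \eqref{eq_holder} give, for complex step functions,
\begin{equation}\label{eq_complex}
\big|\E[e_qS_{\cC,\cM}(X)]\big|\le\exp\Big(k+\Theta|\cC|+\max_s\big(\delta\|\Re q(s)\|_1+\beta Q(\Im q(s))\big)\Big).
\end{equation}

We may assume that $F$ is a single $e_q$. Replace the $i$-th dipole $w_{xy}(s)$ by $e^{iz_i(\theta_x(s)-\theta_y(s))}$. The expectation becomes an entire function of $(z_1,\dots,z_j)$. We need its mixed difference between $z_i=1$ and $z_i=0$. Put $R_i=(\delta j_B)^{-1}$ if the $i$-th dipole is assigned to $B$, and restrict $z_i$ to $D_i=\{|z|\le R_i\}\cup\{1\}$. Every entire function $\phi$ of one variable satisfies
\begin{equation}\label{eq_schwarz}
|\phi(1)-\phi(0)|\le2R_i^{-1}\sup_{D_i}|\phi|.
\end{equation}
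This is Schwarz's lemma if $R_i\ge1$ and is trivial otherwise.

Let $q'$ be the charge added at a given time by the variables $z_i$. Since $\sum_i|z_i|\le2j/\delta$, we have $\delta\|\Re q'\|_1\le4j$. Joining the two sites of each dipole by a shortest path, write $\Im q'$ as the divergence of a flow $I$ on the bonds. The dipoles assigned to $B$ contribute at most $\delta^{-1}$ to any bond, and only within distance $C\ell$ of $B$. Hence $\|I\|_2^2\le C\ell^d\delta^{-2}j$. By \eqref{eq_kernel} we have $\cL\ge-\Delta$, so $\<\Im q',a\>^2\le\|I\|_2^2\<a,\cL a\>$ for all $a\in\R^\G$. Therefore
$$
\beta Q(\Im q')\le\beta g\|I\|_2^2\le j.
$$
Now \eqref{eq_complex} and \eqref{eq_schwarz} give the bound $\|F\|e^{k+\Theta|\cC|+5j}\prod_B(2\delta j_B)^{j_B}$. It remains to use $n^n\le e^nn!$.
\end{proof}

\subsection{Large holonomies}
The factor $U_y-1$ in \eqref{eq_motion} inserts a net charge, so the preceding argument does not make it small. We split it into two parts.

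\begin{lemma}\label{lem_split}
There are Laurent polynomials $P_0,P_1$ of degree at most $N$ with $P_0(z)+P_1(z)=z-1$ such that $\|P_0(U_y^{\pm1})\|\le CA^{-2}$, $|P_1|\le3$ on the unit circle, and $|P_1(e^{i\alpha})|\le e^{-\ell^d}$ for $|\alpha|\le A^{-2}$.
\end{lemma}
\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Let $k_N$ be the probability density on the circle proportional to $\cos^{2N}(\alpha/2)$. It has degree $N$, satisfies $\int k_Ne^{i\alpha}d\alpha=N/(N+1)$, and has mass at most $C\sqrt Ne^{-NA^{-4}/4}$ outside $|\alpha|\le A^{-2}$. With $a(\alpha)=(1+N^{-1})e^{i\alpha}-1$ we have $a*k_N=e^{i\alpha}-1$. For $|\alpha|\le\pi$ put $a_0(\alpha)=a(\alpha)\chi(A^2\alpha)$, and define $P_0=a_0*k_N$ and $P_1=(a-a_0)*k_N$. The bounds on $P_1$ follow at once. By scaling and two integrations by parts, the $n$-th Fourier coefficient of $a_0$ is at most $CA^{-4}(1+A^{-4}n^2)^{-1}$. Summing over $n$ and using $\delta N=1$ gives the bound on $P_0$.
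\end{proof}

In a closed block, a factor $P_1$ gains more than the surface cost $\Theta$.

\begin{proposition}\label{prop_marked}
There is a constant $C_1\ge1$ with the following property. Let $\cM\subset\cC$, and let $P_{\cM}=\prod_{B\in\cM}P_1(U_{y_B}^{\pm1})$ with any sites $y_B\in B$ and any signs. Then
$$
\big|\E[F\,\Pi\,P_{\cM}S_{\cC}(X)]\big|\le\|F\|\,C_1^k\,e^{\Theta|\cC|-\Xi|\cM|}(C_1\delta)^j\prod_Bj_B!.
$$
\end{proposition}
\begin{proof}
(Step 1) For a monomial $X_B$ with $k'$ fields, all in $B$, consider the polynomial
$$
\tau_B(z):=Z_B^{-1}\Tr\big(z^{n_B}\cT(X_Be^{-\int H_B})\big).
$$
By \eqref{eq_holder}, $|\tau_B|\le1$ on the unit circle. Let $f_\lambda$ be the occupation probabilities of the $2|B|$ eigenmodes of $H_B$. The matrix $h|_B$ differs from its periodic version by a matrix of rank at most $C\ell^{d-1}$. Interlacing and a Riemann sum estimate give
$$
\sum_\lambda f_\lambda(1-f_\lambda)\ge2\sigma|B|-Cb\ell^{d-1}\ge\ell^d/b.
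$$
Expand each field in eigenmodes, with coefficients of $\ell^1$-norm at most $|B|^{1/2}$. Each resulting trace factorizes over the modes. At $z=e^{i\alpha}$, a mode on which some field acts contributes at most $1$ in modulus. Any other mode contributes
$$
|1-f_\lambda+f_\lambda e^{i\alpha}|\le e^{-f_\lambda(1-f_\lambda)(1-\cos\alpha)}.
$$
There are at most $k'$ modes of the first kind, so
$$
|\tau_B(e^{i\alpha})|\le(e|B|)^{k'/2}e^{-(1-\cos\alpha)\ell^d/b}.
$$
Since $|\tau_B|\le|\tau_B|^{1/\log(e|B|)}$, we obtain for $A^{-2}\le|\alpha|\le\pi$
$$
|\tau_B(e^{i\alpha})|\le e^{k'/2}\exp\Big(-\frac{c\,\ell^d}{A^4b\log\ell}\Big)\le e^{k'-3\Xi}.
$$
For $|\alpha|\le A^{-2}$ use Lemma \ref{lem_split}. It follows that $P_1(z^{\pm1})\tau_B(z)$ is at most $3e^{k'-3\Xi}$ on the whole circle. It is a Laurent polynomial of degree at most $2N$, and therefore
\begin{equation}\label{eq_block_gain}
\|P_1(U_y^{\pm1})\tau_B(U_y)\|\le CNe^{k'-3\Xi}\le e^{k'-2\Xi}.
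\end{equation}

(Step 2) For $B\in\cM$ and $y=y_B$ write
$$
\prod_{x\in B}e^{-i\theta_x(\beta)\rho_x}=e^{i\nu\sum_{x\in B}\theta_x(\beta)}\;U_y^{n_B}\prod_{x\in B,\,\xi}\big(1+w_{yx}(\beta)n_{x\xi}\big).
$$
The first factor has norm at most $e^{2\delta|B|}\le2$. Expand the last product. Also make a Dyson expansion in those terms $h_{xz}w_{xz}\psi^*_{x\xi}\psi_{z\xi}$ and $V_i$ of $K_{\cC}$ which meet a block of $\cM$. These blocks are closed. Hence each resulting trace factorizes, up to sign, as $S_{\cC,\cM}(X')\prod_{B\in\cM}\tau_B(U_{y_B})$. Estimate it by \eqref{eq_block_gain} and Lemma \ref{lem_dipoles}. Every field costs a factor $e$.

The terms with $i$ new dipoles in $B$ have coefficients of total size at most $(Cb\ell^d)^i/i!$, including time integrals and the cost of their fields. Moreover $(j_B+i)!\le2^{j_B+i}j_B!\,i!$. Apart from $2^{j_B}$, the sum over $i$ thus contributes at most $\sum_i(Cb\ell^d\delta)^i\le2$ for each $B\in\cM$. The sum over the terms of $V$ contributes at most $\exp(C\beta\eps\ell^d|\cM|)\le2^{|\cM|}$. Since $8e^{-2\Xi}\le e^{-\Xi}$, the claim follows.
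\end{proof}

\section{Exponential decay of the correlation functions}\label{sec_decay}
For $q\in\R^\G$ with zero sum let
$$
\|q\|_*:=\max\{\<\varphi,q\>\ :\ |\varphi_x-\varphi_y|\le|x-y|\text{ for all }x,y\}.
$$
By Kantorovich duality $\|q_{\cO}\|_*=\dist(\cO)$, and the same duality holds for any pseudometric on $\G$. Fix $\cO$ and put $\kappa:=c_1/(m+\beta)$.

\subsection{Diagrams and their weights}
A \emph{diagram} is a collection $D=(\cC,\cM,F,\Pi,P_{\cM},X)$ as in Proposition \ref{prop_marked} such that $F\ne0$, $q_X$ has zero sum, and $j_B\le\ell^d$ for all $B$. Its value is
$$
\val(D):=\E[F\,\Pi\,P_{\cM}S_{\cC}(X)].
$$
Let $k_x$ be the number of fields of $X$ at $x$. Let $r_x\le3^d$ be the number of open blocks which do not contain $x$ but contain a site $y$ with $h_{xy}\ne0$. The weight of $D$ is
\begin{align*}
\wt(D):={}&\|F\|\,C_1^k(C_1/\ell)^j\,e^{2\Theta|\cC|-\Xi|\cM|}\,e^{\kappa\|q_X-q_{\cO}\|_*}\\
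&\cdot\prod_{B\text{ open}}2^{j_B}\prod_{x\text{ open}}(2^{r_x}A)^{k_x}\sqrt{k_x!}.
\end{align*}
The factors in the second line will pay for contracting fields and for closing blocks. We call $D$ \emph{terminal} if $X$ has no field at an open site.

\begin{lemma}\label{lem_terminal}
Every diagram satisfies $|\val(D)|\le\wt(D)$. A terminal diagram satisfies $|\val(D)|\le e^{-\kappa\dist(\cO)}\wt(D)$.
\end{lemma}
\begin{proof}
Since $\delta^{j_B}j_B!\le\ell^{-j_B}$, Proposition \ref{prop_marked} gives
\begin{equation}\label{eq_apriori}
|\val(D)|\le e^{-\Theta|\cC|-\kappa\|q_X-q_{\cO}\|_*}\wt(D).
\end{equation}
Let $D$ be terminal with $\val(D)\ne0$. The operators $K_{\cC}(s)$ commute with $n_B$ for $B\in\cC$. Hence $q_X$ has zero sum on each closed block.

Let $d'$ be the path pseudometric in which the bonds inside a closed block have length $0$ and all other bonds have length $1$. A shortest path need not enter any closed block twice, so $|x-y|\le d'(x,y)+2d\ell|\cC|$. By duality there is a function $\varphi$, $1$-Lipschitz for $d'$, with $\<\varphi,q_{\cO}\>\ge\dist(\cO)-2d\ell m|\cC|$. It is constant on each closed block, so $\<\varphi,q_X\>=0$. It is also $1$-Lipschitz for the original distance. Thus
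$$
\|q_X-q_{\cO}\|_*\ge\dist(\cO)-2d\ell m|\cC|.
$$
As $d\ge2$, we have $2d\ell m\kappa\le2d\ell\le\Theta$. The claim follows from \eqref{eq_apriori}.
\end{proof}

\subsection{One step of the expansion}
An \emph{expansion} of $D$ expresses $\val(D)$ as a linear combination, possibly with time integrals, of values of diagrams $D'$. Its \emph{cost} is the same combination of the ratios $\wt(D')/\wt(D)$, with the coefficients replaced by their absolute values.

\begin{lemma}\label{lem_close}
If $B$ is open, then $D$ has an expansion into diagrams with closed set $\cC\cup\{B\}$ whose cost is at most
$$
\exp(\ell^{d-2/3})\;2^{-j_B}\prod_{x\in B}2^{-k_x}.
$$
\end{lemma}
\begin{proof}
Make a Dyson expansion in $K_{\cC}-K_{\cC\cup\{B\}}$. This is a sum of at most $C\ell^{d-1}$ terms $h_{xy}e^{i(\theta_x(s)-\theta_y(s))}\psi^*_{x\xi}\psi_{y\xi}$, which we index by $a$. Each has one field in $B$ and one at an open site outside $B$. The phases are included in $F$. If the term $a$ occurs $i_a$ times, the coefficients and the first line of the weight contribute at most $e^{2\Theta}\prod_a(Cb)^{i_a}/i_a!$ to the cost.

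In the second line of the weight, the factors belonging to $B$ disappear. Suppose an open site $x\notin B$ receives $i_x>0$ new fields. Then $r_x$ drops by one, and
$$
2^{-k_x-i_x}\sqrt{(k_x+i_x)!}\le\sqrt{k_x!\,i_x!}.
$$
Only a bounded number of terms $a$ involve $x$, so $i_x!\le C^{i_x}\prod_{a\ni x}i_a!$. Apart from the factors which disappear, the cost is therefore at most
$$
e^{2\Theta}\prod_a\sum_{i=0}^\infty\frac{(CbA)^i}{\sqrt{i!}}\le\exp(Cb^2A^2\ell^{d-1})\le\exp(\ell^{d-2/3}).
$$
Here we used $\sum_iy^i/\sqrt{i!}\le\sqrt2\,e^{y^2}$, which follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{prop_step}
Every diagram which is not terminal has an expansion of cost at most $1/2$.
\end{proposition}
\begin{proof}
Suppose that some open block $B$ has $j_B=\ell^d$ or contains a site with $k_x\ge\ell^d$. Then Lemma \ref{lem_close} gives the cost $\exp(\ell^{d-2/3})2^{-\ell^d}\le1/2$.

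Otherwise choose an open site $x$ at which $k_x$ is largest, and apply Lemma \ref{lem_motion} to one of its fields. The covariance joins $x$ only to open sites. In a term containing $G_{xy}$, the charge $q_X$ changes by at most $|x-y|+2$ in the norm $\|\cdot\|_*$. By Lemma \ref{lem_covariance}, the sum over $y$ together with this change contributes at most $CA$. By the choice of $x$, moving a field from $x$ to another open site multiplies the second line of the weight by at most $2^{3^d}\sqrt2$. We now treat the four lines of \eqref{eq_motion}.

(i) In the first line, let $k'_y\le k_x$ be the number of fields at $y$ once the chosen field is removed. There are at most $k'_y$ partners at $y$. Removing both fields divides the weight by at least $A^2\sqrt{k_xk'_y}\ge A^2k'_y$. The cost is at most $C/A$.

(ii) In the second line the field moves to an open site $z$. We assign the new dipole to the block of $y$. That block is open, so the condition $j_B\le\ell^d$ is preserved. The cost is at most $C\beta A/\ell$.

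(iii) The commutator with $V$ is a sum of monomials with fewer than $2\tn$ fields. Their coefficients have total size at most $C\eps$, and each has the charge of the chosen field moved to $y$. Every open site carries fewer than $\ell^d$ fields. The cost is thus at most $C\beta A\eps(CA\ell^{d/2})^{2\tn}\le1/A$.

(iv) In the last line the field moves to $y$, and we write $U_y^{\pm1}-1=P_0(U_y^{\pm1})+P_1(U_y^{\pm1})$. The factor $P_0$ is included in $F$, at cost at most $CA\cdot A^{-2}$. In the term with $P_1$ we close the block of $y$ by Lemma \ref{lem_close}, whose underlying identity holds for each $\theta$. We then add this block to $\cM$ and include $P_1$ in $P_{\cM}$. The cost is at most $CA\exp(\ell^{d-2/3}-\Xi)$.

The total is at most $C/A$, which is less than $1/2$ if $C_0$ is large.
\end{proof}

\subsection{Proof of the main theorems}
\begin{proof}[Proof of Theorem \ref{thm_coulomb}]
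Let $\lambda$ be the supremum of $|\val(D)|/\wt(D)$ over all diagrams. By Lemma \ref{lem_terminal} it is finite. By the same lemma and Proposition \ref{prop_step},
$$
\lambda\le\max\{e^{-\kappa\dist(\cO)},\lambda/2\}.
$$
Hence $\lambda\le e^{-\kappa\dist(\cO)}$. By Lemma \ref{lem_average}, $\<\cO\>_L$ is the value of the diagram $(\emptyset,\emptyset,1,1,1,\cO)$. If $\cO\ne0$, then $k_x\le4$ for all $x$. The weight of this diagram is then at most $(CA)^{2m}$, and the theorem follows from \eqref{eq_parameters}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_high}]
Here $\kappa$ is the number in \eqref{eq_high}. For a bond $a=\{x,y\}$, $x\ne y$, put
$$
T_a=h_{xy}\sum_\xi(\psi^*_{x\xi}\psi_{y\xi}+\psi^*_{y\xi}\psi_{x\xi}),\qquad \lambda_a=2\beta|h_{xy}|e^{\kappa|x-y|}.
$$
Let $R$ be the support of $q_{\cO}$, so that $|R|\le2m$.

(Step 1) Expand $\Tr(e^{-\beta H}\cO)$ in a Dyson series in the $T_a$. In each term, let $\cG$ be the set of those occurring bonds which are connected to $R$ through occurring bonds. Let $Y$ consist of $R$ and the sites of $\cG$. For fixed $\cG$, the bonds disjoint from $Y$ can be resummed into
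$$
H_Y:=H-\sum_{a\cap Y\ne\emptyset}T_a.
$$
What remains is the part of the Dyson series around $H_Y$, in the $T_a$ with $a\in\cG$, in which each of them occurs at least once.

The operator $H_Y$ commutes with $n_x$ for $x\in Y$. Thus $H-H_Y$ has mean zero in the Gibbs state of $H_Y$, and the variational principle gives $\Tr e^{-\beta H_Y}\le Z$. Choose a $1$-Lipschitz $\varphi$ with $\<\varphi,q_{\cO}\>=\dist(\cO)$. Conjugate every operator in the trace by $\exp(-\kappa\sum_{x\in Y}\varphi_xn_x)$. This fixes $H_Y$, multiplies $\cO$ by $e^{-\kappa\dist(\cO)}$, and turns $T_a$, $a\in\cG$, into an operator of norm at most $\lambda_a/\beta$. By \eqref{eq_holder},
$$
|\<\cO\>_L|\le e^{-\kappa\dist(\cO)}\sum_{\cG}\prod_{a\in\cG}(e^{\lambda_a}-1).
$$
The sum is over the sets of bonds all of whose connected components meet $R$.

(Step 2) We show that this sum is at most $e^{|R|}$, on every subset of $\G$ and for every $R$ in that subset. We use induction on the number of sites. The case $R=\emptyset$ is trivial. Otherwise take $x\in R$ and fix the set $I$ of bonds of $\cG$ at $x$. After $x$ is deleted, each component of the rest of $\cG$ meets $R\setminus\{x\}$ or an end of a bond of $I$. The sum is therefore at most
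$$
e^{|R|-1}\prod_{a\ni x}\big(1+e(e^{\lambda_a}-1)\big)\le e^{|R|-1}\exp\Big(e\sum_{a\ni x}\lambda_a\Big)\le e^{|R|},
$$
where the last step is \eqref{eq_high}.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop_screening}}\label{app_screening}
For a function $a:\G\to[0,\infty)$, regarded as a diagonal matrix, put
$$
v^a:=(v^{-1}+a)^{-1},\qquad H^a:=H_0+V+\tfrac12\<\rho,v^a\rho\>,\qquad \Phi:=v^a\rho.
$$
Let $Z^a$ and $\omega$ be the partition function and the Gibbs state of $H^a$. We shall prove that
\begin{equation}\label{eq_potential}
u_x:=\omega(\Phi_x^2)\le(\delta/\beta)^2\qquad\text{for all $a$ and $x$}.
\end{equation}

This implies the proposition. Indeed, take $a_x=\beta|q_x|/\delta$. Then $-\frac12a_x\phi_x^2\le q_x\phi_x+\delta|q_x|/(2\beta)$ for all real $\phi_x$, so
$$
\tfrac12\<\rho,v^a\rho\>=\max_{\phi\in\R^\G}\big(\<\phi,\rho\>-\tfrac12\<\phi,(v^{-1}+a)\phi\>\big)\le Q(\rho+q)+\frac{\delta\|q\|_1}{2\beta}.
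$$
Hence $Z(q)\le Z^ae^{\delta\|q\|_1/2}$. On the other hand, \eqref{eq_potential} for the functions $sa$, $0\le s\le1$, gives
$$
\frac{d}{ds}\log Z^{sa}\le\frac\beta2\sum_xa_x(\delta/\beta)^2=\frac\delta2\|q\|_1.
$$
Thus $Z^a\le Ze^{\delta\|q\|_1/2}$, as required.

To prove \eqref{eq_potential} we use three facts, which hold for every $a$:
\begin{equation}\label{eq_facts}
\cL\Phi=g\rho-(\gamma+ga)\Phi,\qquad |v^a_{xy}|\le g,\qquad \sum_{y,z}|h_{yz}|(v^a_{xy}-v^a_{xz})^2\le Cg^2.
\end{equation}
The first is the definition of $\Phi$. The second follows from $0\le v^a\le v$ and \eqref{eq_kernel}. The third follows from $-\Delta\le\cL\le g(v^a)^{-1}$, evaluated on the $x$-th column of $v^a$.

\medskip
(Step 1) We begin with a rough bound. Let $0<\lambda\le1$, $Y=e^{\lambda\Phi_x/2}$ and $M=\psi_{x\xi}Y$. The inequality $s\ge1-e^{-s}$, applied in an eigenbasis of $H^a$, gives the energy--entropy inequality
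$$
\beta\,\omega(M^*[H^a,M])\ge\omega(M^*M)-\omega(MM^*)\ge-C\omega(Y^2).
$$
A direct calculation shows
$$
M^*[H^a,M]=-n_{x\xi}\big(\Phi_x-\tfrac12v^a_{xx}\big)Y^2+Y\psi^*_{x\xi}[H_0+V,\psi_{x\xi}]Y+Yn_{x\xi}(H_0-YH_0Y^{-1})Y.
$$
We have $\|[H_0+V,\psi_{x\xi}]\|\le C$. The Hermitian part of $n_{x\xi}(H_0-YH_0Y^{-1})$ also has norm at most $C$. To see this, note that boundedly many hopping terms involve $x$. The others commute with $n_{x\xi}$ and enter the Hermitian part with coefficients $h_{yz}(1-\cosh(\lambda(v^a_{xy}-v^a_{xz})/2))$, whose absolute values sum to at most $Cg^2$ by \eqref{eq_facts}. Summing over $\xi$ we obtain
$$
\omega(n_x\Phi_xe^{\lambda\Phi_x})\le Cb\,\omega(e^{\lambda\Phi_x}).
$$
Take $\lambda=cb^{-2}$ so that $Cb\lambda\le\sigma$. Since $e^s\le1+se^s$ and $\nu\ge2\sigma$, we get the case of the upper sign in
\begin{equation}\label{eq_restoring}
\omega(\pm\rho_xe^{\pm\lambda\Phi_x})\le2-\sigma\,\omega(e^{\pm\lambda\Phi_x}).
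\end{equation}
The lower sign follows in the same way from $M=\psi^*_{x\xi}Y^{-1}$ and $2-\nu\ge2\sigma$.

Now choose $x$ to maximize $\omega(\cosh\lambda\Phi_x)$. Convexity and \eqref{eq_facts} give
$$
0\le\omega\big((\cL\cosh\lambda\Phi)_x\big)\le\lambda\,\omega\big((\cL\Phi)_x\sinh\lambda\Phi_x\big)\le\lambda g\,\omega(\rho_x\sinh\lambda\Phi_x).
$$
By \eqref{eq_restoring} the maximum is at most $2/\sigma$. Consequently
\begin{equation}\label{eq_rough}
\omega(\Phi_x^4)\le Cb^9\qquad\text{for all }x.
\end{equation}

\medskip
(Step 2) Next we bound averages of $u$. Put $\eta=c(\delta/b^4)^3$, with $c$ small, and $r=\lceil\eta^{-2}\rceil$. Both $\eta^{-1}$ and $r$ are bounded by fixed powers of $A$. By \eqref{eq_facts},
\begin{equation}\label{eq_subsolution}
(\cL u)_x+\sum_{|y-x|=1}\omega\big((\Phi_x-\Phi_y)^2\big)\le2g\,\omega(\rho_x\Phi_x)\le Cgb^3.
\end{equation}
Among the cubes of side $r$, let $\Lambda$ maximize $\sum_{x\in\Lambda}u_x$. Since $\cL$ is translation invariant, $\sum_{x\in\Lambda}(\cL u)_x\ge0$. Sum \eqref{eq_subsolution} over $\Lambda$. We find that
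\begin{equation}\label{eq_sign}
\sum_{x\in\Lambda}\omega(\rho_x\Phi_x)\ge0
\end{equation}
and that $\omega((\Phi_x-\Phi_y)^2)\le Cgb^3r^d$ for neighbors $x,y\in\Lambda$.

Fix $o\in\Lambda$ and let $\Phi'=v^a(1_{\G\setminus\Lambda}\rho)$, so that $\|\Phi_x-\Phi'_x\|\le2gr^d$. For small $\eps$ it follows that
\begin{equation}\label{eq_flat}
\omega(|\Phi'_x-\Phi'_o|)\le\eta^2\qquad(x\in\Lambda).
\end{equation}
Write
$$
H^a=H'+H_\Lambda+\sum_{x\in\Lambda}\rho_x\Phi'_x+H'',\qquad\|H''\|\le Cr^{d-1}+C\eps r^{2d}\le Cr^{d-1}.
$$
Here $H'$ consists of the terms which involve only sites outside $\Lambda$. The operator $H_\Lambda$ is the free Hamiltonian on $\Lambda$ with periodic boundary conditions, and $Z_\Lambda$ is its partition function.

For an even state $\tilde\omega$ on $\G\setminus\Lambda$ let $\cF(\tilde\omega)$ be $\beta\tilde\omega(H')$ minus the entropy of $\tilde\omega$. Let $\omega'$ be the restriction of $\omega$ to $\G\setminus\Lambda$. Subadditivity of the entropy and \eqref{eq_sign} give
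\begin{equation}\label{eq_lower}
-\log Z^a\ge\cF(\omega')-\log Z_\Lambda-Cbr^{d-1}.
\end{equation}

We compare this with trial states in which the density in $\Lambda$ responds to the sign of $\Phi'_o$. Let $\zeta_\pm$ be the state on $\Lambda$ with density matrix proportional to $e^{-\beta H_\Lambda\mp\eta n_\Lambda}$. Its entropy relative to the Gibbs state of $H_\Lambda$ is at most $C\eta^2r^d$. The number $\rho_\pm=\zeta_\pm(\rho_x)$ does not depend on $x$, and a Riemann sum estimate gives
$$
\mp\rho_\pm\ge c\eta\sigma-Cb/r\ge c\eta/b.
$$
Choose real functions $\chi_\pm$ with Lipschitz constant $C\eta^{-2}$ such that $\chi_+^2+\chi_-^2=1$ and $\chi_\pm(s)=0$ for $\pm s\le-\eta^2$. Define weights $p_\pm$ and states $\omega_\pm$ by
$$
p_\pm\omega_\pm(\,\cdot\,)=\omega'\big(\chi_\pm(\Phi'_o)\,\cdot\,\chi_\pm(\Phi'_o)\big).
$$
The map $\omega'\mapsto\sum_\pm p_\pm\omega_\pm$ is a unital channel, so it does not decrease the entropy. It affects only the hopping terms of $H'$. A hop which changes $\Phi'_o$ from $s$ to $s'$ is multiplied by $1-\frac12\sum_\pm(\chi_\pm(s)-\chi_\pm(s'))^2$. Splitting the mixture into its two components loses at most $\log2$ of entropy. Hence, by \eqref{eq_facts},
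$$
\sum_\pm p_\pm\cF(\omega_\pm)\le\cF(\omega')+\log2+C\beta g^2\eta^{-4}\le\cF(\omega')+1.
$$
By \eqref{eq_flat} we also have, for $x\in\Lambda$,
$$
\sum_\pm p_\pm\rho_\pm\omega_\pm(\Phi'_x)\le-\frac{c\eta}b\,\omega(|\Phi'_o|)+C\eta^2.
$$
Apply the variational principle to $\zeta_\pm\otimes\omega_\pm$ and average with the weights $p_\pm$. Since $r^{-1}\le\eta^2$, this gives
$$
-\log Z^a\le\cF(\omega')-\log Z_\Lambda+r^d\Big(Cb\eta^2-\frac{c\beta\eta}b\,\omega(|\Phi'_o|)\Big).
$$
Comparison with \eqref{eq_lower} yields $\omega(|\Phi_o|)\le Cb^3\eta$. By H\"older's inequality and \eqref{eq_rough},
$$
u_o\le\omega(|\Phi_o|)^{2/3}\,\omega(\Phi_o^4)^{1/3}\le Cb^5\eta^{2/3}.
$$
This holds for every $o\in\Lambda$. By the choice of $\Lambda$, the average of $u$ over any cube of side $r$ is at most $Cb^5\eta^{2/3}$.

\medskip
(Step 3) Finally we pass to a pointwise bound. The operator $e^{-s\cL}$ is convolution with a probability distribution $\pi_s$. By \eqref{eq_kernel} it is the product of $e^{s\Delta}$ and another such convolution. Therefore $\|\pi_s(\cdot+z)-\pi_s\|_1\le C|z|s^{-1/2}$. Averaging $\pi_s$ over a cube of side $r$ thus changes it by at most $Crs^{-1/2}$ in $\ell^1$. By Step 2, \eqref{eq_rough} and \eqref{eq_subsolution},
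$$
u=e^{-s\cL}u+\int_0^se^{-s'\cL}\cL u\,ds'\le Cb^5\big(\eta^{2/3}+rs^{-1/2}\big)+Csgb^3.
$$
Take $s=r^4$. For small $\eps$ the right side is at most $Cb^5\eta^{2/3}$. By the choice of $\eta$ this is at most $\delta^2b^{-3}\le(\delta/\beta)^2$, which proves \eqref{eq_potential}. \qed

\end{document}
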